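\documentclass[parskip=never,abstract=true]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,left=2.5cm,right=2cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fC}{\mathfrak{C}}
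\newcommand{\fD}{\mathfrak{D}}
\newcommand{\Af}{\mathcal{A}_f}
\newcommand{\Cat}{\mathfrak{Cat}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\idem}{\mathrm{idem}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\coP}{coP}
\DeclareMathOperator{\Loc}{L}
\DeclareMathOperator*{\colimdag}{colim^\dagger}

\title{Marked colimits and purity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call a map of weights \emph{pure} if it induces a fully faithful functor on the weighted colimits of every diagram of $\infty$-categories. We show that purity is equivalent to an explicit condition on finite zigzags. This holds for any presentably symmetric monoidal base of enrichment, and hence for $(\infty,n)$-categories for every $n$. For weights with values in $\infty$-categories we prove that the two Beck--Chevalley conditions, which are the standard sufficient criteria, generate all pure maps. Our main theorem is an analogue of Quillen's Theorem A for full faithfulness: a functor $f\colon\bC^\dagger\to\bD^\dagger$ of marked $\infty$-bicategories induces a fully faithful functor on all marked colimits of $\infty$-categories if and only if its localized slices satisfy two conditions. We also solve the corresponding problem for all locally idempotent complete targets, and we recover the marked cofinality theorem as a special case.
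\end{abstract}

\tableofcontents

\section{Introduction}

The mapping spaces of a colimit of $\infty$-categories are rarely computable, so one usually studies such a colimit by comparing it with a simpler one. For marked colimits, a functor $f\colon\bC^\dagger\to\bD^\dagger$ and a diagram $F$ on $\bD$ give a comparison map
\[
\kappa_F\colon \colimdag_{\bC}Ff\longrightarrow\colimdag_{\bD}F .
\]
It is now well understood when $\kappa_F$ is an equivalence for all $F$. Abell\'an Garc\'ia \cite{Abe} settled this for marked $\infty$-categories, extending Joyal's form of Quillen's Theorem A. The criterion was extended to $\infty$-bicategories in \cite{AS} (see also \cite{GHL,AHM}), and cofinality in higher dimensions is studied in \cite{Lou,GHe}.

In this paper we determine when $\kappa_F$ is \emph{fully faithful}, that is, when the smaller diagram already computes the mapping spaces between its own objects. This problem is of a different nature. Equivalences are closed under colimits, so cofinality can be tested on corepresentable diagrams. Fully faithful functors are closed neither under pushouts nor under geometric realizations in the arrow category \cite[\S 2]{HRS}, and corepresentable diagrams no longer suffice. We first solve the problem for an arbitrary map of weights and then specialize to marked colimits.

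\medskip\noindent
\textbf{Purity for modules.}
An inclusion $W\subseteq W'$ of right modules over a ring is called pure if $W\otimes F\to W'\otimes F$ is injective for every left module $F$. There are two classical descriptions of pure inclusions. The first, due to Cohn \cite{Cohn}, asks that every finite linear system with constants in $W$ which is solvable in $W'$ be solvable in $W$. The second asks that the dual map of character modules split. For monoids acting on posets, tensor products are governed by chains of inequalities in place of linear systems; see for instance \cite{ASR}. These facts are the model for our first two results.

\medskip\noindent
\textbf{Purity for diagrams of $\infty$-categories.}
Let $\bA$ be an $\infty$-bicategory and $W\colon\bA^\op\to\Cat_\infty$ a weight. We write the action of a morphism $u\colon b\to a$ on $x\in W(a)$ as $xu$. A zigzag
\[
z=\bigl(b_0\xrightarrow{u_1}a_1\xleftarrow{v_1}b_1\xrightarrow{u_2}\cdots\xrightarrow{u_n}a_n\xleftarrow{v_n}b_n\bigr)
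\]
and two objects $w\in W(b_0)$, $w'\in W(b_n)$ play the role of a linear system. A \emph{solution} consists of objects $x_i\in W(a_i)$ and morphisms
\begin{equation}\label{eq:system}
w\to x_1u_1,\qquad x_1v_1\to x_2u_2,\qquad\dots,\qquad x_nv_n\to w' .
\end{equation}
The solutions form an iterated comma $\infty$-category, whose classifying space we denote by $\Sol_z(W;w,w')$. We call $\varphi\colon W\to W'$ \emph{pure} if $\varphi\otimes F$ is fully faithful for every $F\colon\bA\to\Cat_\infty$.

\begin{theorem}\label{intro:zigzag}
A map of weights $\varphi\colon W\to W'$ is pure if and only if
\[
\Sol_z(W;w,w')\longrightarrow\Sol_z(W';\varphi w,\varphi w')
\]
is an equivalence for all $z$, $w$ and $w'$.
\end{theorem}

No localization appears in this criterion, and each zigzag is tested separately. No bound on the length of the zigzags is possible (Example~\ref{ex:length}). In Theorem~\ref{thm:zigzag} we prove the result for enriched $\infty$-categories, which covers weighted colimits of $(\infty,n)$-categories indexed by $(\infty,n+1)$-categories. The same proof treats properties such as connectivity on mapping spaces. Since weights and diagrams play symmetric roles in $W\otimes F$, the theorem also decides when a transformation of diagrams is fully faithful on all weighted colimits.

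The usual way to show that a colimit of fully faithful functors is fully faithful is to verify a Beck--Chevalley condition for the naturality squares. There is a left and a right version of this condition, and neither is necessary. An analogue of the character dual shows that together they account for every pure map.

\begin{theorem}\label{intro:BC}
A map of weights $\varphi\colon W\to W'$ is pure if and only if there are maps of (possibly large) weights
\[
W\xrightarrow{\ \varphi\ }W'\xrightarrow{\ \mu\ }P\xrightarrow{\ \pi\ }Q
\]
such that $\mu\varphi$ and $\pi\mu$ are finite composites of left and right Beck--Chevalley embeddings.
\end{theorem}

\medskip\noindent
\textbf{A criterion for full faithfulness.}
Let $f\colon\bC^\dagger\to\bD^\dagger$ be a functor of marked $\infty$-bicategories. We write $\fC_f(d)$ for the localization of the lax slice of $\bC^\dagger$ under $d\in\bD$. For $\infty$-categories this is the localized slice $\Loc(\cC^\dagger_{d/})$ of \cite{Abe}. We call an object of $\bD$ \emph{reachable} if it is the end of a zigzag which starts at some $f(c)$ and whose backward arrows are marked. Consider the following conditions.
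\begin{enumerate}[(A)]
\item For every $c\in\bC$, the object $\id_{f(c)}$ is initial in $\fC_f(f(c))$.
\item For a given marked edge $m\colon d\to d'$, the functor $\fC_f(d')\to\fC_f(d)$ is coinitial.
\item For every $d\in\bD$, the idempotent completion of $\fC_f(d)$ has an initial object.
\end{enumerate}
Our main result says that for marked colimits the conditions of Theorem~\ref{intro:zigzag} collapse to the first two of these.

\begin{theorem}\label{intro:main}
The functor $\kappa_F$ is fully faithful for every $F\colon\bD\to\Cat_\infty$ if and only if \textup{(A)} holds and \textup{(B)} holds for all marked edges between reachable objects.
\end{theorem}

Unlike cofinality, this property is not a conjunction of conditions at the individual objects and edges of $\bD$: the reachability clause cannot be removed (Example~\ref{ex:strict}). A second difference is that the target $\Cat_\infty$ no longer decides the question for all targets.

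\begin{theorem}\label{intro:targets}
Let $f\colon\bC^\dagger\to\bD^\dagger$ be as above.
\begin{enumerate}[(i)]
\item Restriction of marked limits along $f$ has a fully faithful right adjoint, for every $\bD^\op$-indexed diagram of complete $\infty$-categories and limit-preserving functors, if and only if \textup{(A)} holds and \textup{(B)} holds for all marked edges.
\item The map $\kappa_F$ is fully faithful in every locally idempotent complete $\infty$-bicategory if and only if \textup{(A)} and \textup{(C)} hold and \textup{(B)} holds for all marked edges. In that case $\kappa_F$ has a left adjoint.
\end{enumerate}
\end{theorem}

Adding essential surjectivity gives back the cofinality criteria of \cite{Abe,AS} (Corollary~\ref{cor:cofinal}). Taking $F$ constant gives a version of Theorem A$^\dagger$ whose conclusion is that $\Loc(\bC^\dagger)\to\Loc(\bD^\dagger)$ is fully faithful (Corollary~\ref{cor:A}).

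The earlier results on full faithfulness that we know of are sufficient conditions. Martini and Wolf \cite[Lemma 6.3.10]{MW} and Haine, Ramzi and Steinebrunner \cite{HRS} show that fully faithful functors are stable under cobase change. We borrow their device of turning a colimit into a limit by passing to presheaves. The sufficiency of Beck--Chevalley conditions for ordinary colimits is well known and follows by the same device from \cite[Corollary 4.7.4.18]{HA}. Linskens \cite{Lin} obtains adjoints to restriction of marked limits from adjunctions between the indexing categories. Descriptions of mapping spaces by zigzags go back to Dwyer and Kan \cite{DK}; see \cite{War} for pushouts of spaces. Keidar and Yanovski \cite{KY} refine Theorem A in another direction, by fixing the target. Finally, we note that Theorems~\ref{intro:main} and~\ref{intro:targets} concern shapes of dimension at most two. We do not treat the Gray-lax colimits of \cite{Lou,GHe}.

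\section{Preliminaries}

This section fixes notation and states the results from the literature that we use. We follow \cite{HTT,HA} for $\infty$-categories, and we regard $\infty$-bicategories as $\infty$-categories enriched in $\infty$-categories.

\begin{notation}
We write $\cS$ for the $\infty$-category of spaces and $\Cat_\infty$ for the $\infty$-bicategory of $\infty$-categories. Mapping categories in functor $\infty$-bicategories are denoted by $\Nat$. Indexing categories are always small. Weights and diagrams are small unless they are built from categories of $\cS$-valued functors or said to be complete. In those cases we work in a larger universe, which does not change small colimits.
\end{notation}

\begin{notation}
A functor $g\colon K\to K'$ of $\infty$-categories is \emph{coinitial} if every $K_{/k'}$ is weakly contractible. Equivalently, left Kan extension $g_!\colon\Fun(K,\cS)\to\Fun(K',\cS)$ preserves the terminal object $*$. The dual notion is \emph{cofinal}.
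\end{notation}

\subsection{Enriched $\infty$-categories}

Let $\cV$ be a presentably symmetric monoidal $\infty$-category. The main case is $\cV=\cS$. We use the following standard facts \cite{GH,Hau,Hin,Hei}.
\begin{enumerate}[label=(E\arabic*)]
\item Small $\cV$-categories form a presentably symmetric monoidal $\infty$-category $(\Cat_\cV,\boxtimes)$. It is the localization of the $\infty$-category of categorical algebras at the fully faithful and essentially surjective functors.
\item For $E\in\Cat_\cV$ let $\coP(E)$ be the $\infty$-category of $\cV$-functors $E\to\cV$, and put $h^e=E(e,-)$. The assignment $E\mapsto\coP(E)$ takes colimits to limits. For $g\colon E\to E'$, the restriction $g^*$ has a left adjoint $g_!$. Both preserve colimits and tensors with objects of $\cV$, and $g_!h^e\simeq h^{ge}$.
\item For $M\in\cV$ let $\Delta^1_M$ be the free $\cV$-category on two objects $0,1$ and a map from $M$ to the mapping object from $0$ to $1$. Then $\coP(E\boxtimes\Delta^1_M)$ is the $\infty$-category of triples $(X,Y,M\otimes X\to Y)$ with $X,Y\in\coP(E)$.
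\item Let $\bA$ be enriched in $\Cat_\cV$. For a \emph{weight} $W\colon\bA^\op\to\Cat_\cV$ and a \emph{diagram} $F\colon\bA\to\Cat_\cV$, the weighted colimit $W\otimes F$ preserves colimits in each variable, and $W\otimes(\bA(a,-)\boxtimes K)\simeq W(a)\boxtimes K$.
\end{enumerate}

\begin{lemma}\label{lem:real}
Let $K_\bullet$ be a simplicial $\cV$-category under $E$ such that every $E\to K_n$ is essentially surjective, and let $K$ be its colimit. Then $E\to K$ is essentially surjective, and $K(e,e')\simeq|K_\bullet(e,e')|$ for all $e,e'\in E$.
\end{lemma}
\begin{proof}
Pulling back along $E^\simeq\to K_n^\simeq$ gives a simplicial categorical algebra with constant space of objects $E^\simeq$, whose completion is $K_\bullet$. Its colimit among categorical algebras with this space of objects is computed on mapping objects, because $\Delta^\op$ is sifted \cite[Appendix A]{GH}. The functor sending a categorical algebra to its space of objects is a Cartesian and coCartesian fibration, and $\Delta^\op$ is weakly contractible. Hence this is also the colimit among all categorical algebras. The claim now follows from (E1).
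\end{proof}

\subsection{Marked colimits}

Let $f\colon\bC^\dagger\to\bD^\dagger$ be a functor of marked $\infty$-bicategories and $d\in\bD$. The \emph{lax slice} $\bC^\dagger_{d\nearrow}$ of \cite{AS} has as objects the pairs $(c,g\colon d\to f(c))$. Its mapping category from $(c,g)$ to $(c',g')$ is
\[
\bC(c,c')\times_{\bD(d,f(c'))}\bD(d,f(c'))_{/g'} .
\]
A morphism $(u,\,f(u)g\Rightarrow g')$ is marked if $u$ is marked and the 2-morphism is invertible.

\begin{notation}
We write $\Loc$ for the operation of inverting all 2-morphisms and all marked edges. We define weights on $\bD$ by $\fC_f(d)=\Loc(\bC^\dagger_{d\nearrow})$ and $\fD=\fC_{\id_\bD}$, and we let $\Af\colon\fC_f\to\fD$ be the map induced by $f$. We put $1_c=(c,\id)\in\fC_f(f(c))$, and likewise $1_d\in\fD(d)$, so that $\Af(1_c)=1_{f(c)}$.
\end{notation}

The following is proved in \cite{Abe} for $\infty$-categories, and in \cite{GHL,AS,AHM} in general.

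\begin{proposition}\label{prop:recall}
Let $G\colon\bD^\op\to\Cat_\infty$ be a weight.
\begin{enumerate}[(i)]
\item Restriction gives an equivalence $\Nat(\fC_f,G)\simeq\Nat(\fC_{\id_\bC},Gf)$. For a diagram $F$ on $\bD$, the marked colimits of $Ff$ and $F$ are $\fC_f\otimes F$ and $\fD\otimes F$, and $\kappa_F=\Af\otimes F$.
\item Let $\bG\to\bD$ be the 2-Cartesian fibration classified by $G$. Thus $\bG((d,x),(d',y))\to\bD(d,d')$ is a left fibration with fibre $G(d)(x,yu)$ over $u$. Evaluation at the objects $1_d$ identifies $\Nat(\fD,G)$ with the $\infty$-category of sections that send marked edges to Cartesian edges.
\end{enumerate}
\end{proposition}

We call $\Nat(\fD,G)$ the \emph{marked limit} of $G$.

\begin{lemma}\label{lem:one}
The object $1_d$ is initial in $\fD(d)$. Every object of $\fD(d)$ has the form $1_{d'}u$ for some $u\colon d\to d'$, and $1_{d'}u\simeq1_d$ if $u$ is marked.
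\end{lemma}
\begin{proof}
In the lax slice, the mapping category from $1_d$ to $(d',u)=1_{d'}u$ is $\bD(d,d')_{/u}$, which is weakly contractible. So $1_d$ becomes initial when the 2-morphisms are inverted. Localizations of $\infty$-categories are coinitial \cite[Proposition 7.1.10]{Cis}, and hence preserve initial objects. If $u$ is marked, then so is $(u,\id)\colon1_d\to1_{d'}u$.
\end{proof}

\begin{lemma}\label{lem:initial}
Let $G$ be a weight on $\bD$ such that every $G(d)$ has an initial object and $G(m)$ preserves initial objects for every marked edge $m$. Then $\Nat(\fC_f,G)$ has an initial object. A map $\alpha\colon\fC_f\to G$ is initial if and only if $\alpha(1_c)$ is initial for every $c\in\bC$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:recall}(i) we may assume $f=\id_\bD$. Call $\alpha$ \emph{normalized} if every $\alpha(1_d)$ is initial. Let $\bG_0\subseteq\bG$ be the full sub-$\infty$-bicategory on the fibrewise initial objects. The functor $\bG_0\to\bD$ is essentially surjective, and on mapping categories it is a left fibration with contractible fibres. So it is an equivalence. Its inverse sends marked edges to Cartesian edges by the hypothesis on $G$. By Proposition~\ref{prop:recall}(ii), the space of normalized maps $\fD\to G$ is therefore contractible.

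It remains to show that a normalized $\alpha$ is initial. Given $\alpha'\colon\fD\to G$, let $H=\fD\times_{G\times G}G^{\Delta^1}$ be the weight of pairs $(x,\alpha x\to\alpha'x)$. There is an essentially unique object of $H(d)$ over $1_d$, and it is initial because $1_d$ and $\alpha(1_d)$ are. By Lemma~\ref{lem:one}, both $H$ and $\fD$ satisfy the hypothesis on $G$. The space of 2-morphisms $\alpha\Rightarrow\alpha'$ is the space of sections of $H\to\fD$, and every section is normalized. It is thus a fibre of the map from the space of normalized maps $\fD\to H$ to the space of normalized maps $\fD\to\fD$. Both of these spaces are contractible.
\end{proof}

\section{Pure maps of weights}

In this section $\bA$ is enriched in $\Cat_\cV$, and $\varphi\colon W\to W'$ is a map of weights.

\subsection{Zigzags and free diagrams}

\begin{definition}
We call $\varphi$ an \emph{embedding} if all its components are fully faithful. We call it \emph{pure} if $\varphi\otimes F$ is fully faithful for every diagram $F$.
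\end{definition}

Taking $F$ corepresentable shows that pure maps are embeddings.

\begin{definition}
Let $z=(u_1,v_1,\dots,u_n,v_n)$ be a zigzag of length $n\geq0$ from $b_0$ to $b_n$, as in the introduction. For $w\in W(b_0)$ and $w'\in W(b_n)$ we put
\[
T_z=W(v_n)_!\,W(u_n)^*\cdots W(v_1)_!\,W(u_1)^*,\qquad \Sol_z(W;w,w')=(T_zh^w)(w')\in\cV .
\]
We write $T'_z$ for the corresponding functor for $W'$. For a morphism $v$ of $\bA$, the equivalence $W(v)^*\varphi^*\simeq\varphi^*W'(v)^*$ has a mate
\[
\beta_v\colon W(v)_!\,\varphi^*\longrightarrow\varphi^*\,W'(v)_! .
\]
The map $h^w\to\varphi^*h^{\varphi w}$ and the $\beta_{v_i}$ compose to a map $\sigma_{z,w}\colon T_zh^w\to\varphi^*T'_zh^{\varphi w}$. Its value at $w'$ is the comparison map $\Sol_z(W;w,w')\to\Sol_z(W';\varphi w,\varphi w')$.
\end{definition}

\begin{remark}
For $\cV=\cS$ this agrees with the description in the introduction. For $q\colon X\to K$ we have $q_!(*)(k)=|X_{/k}|$. The restriction of $q_!(*)$ along $g\colon K'\to K$ is $p_!(*)$, where $p\colon(q\downarrow g)\to K'$ is the projection from the comma $\infty$-category. Starting from $h^w=w_!(*)$, induction identifies $(T_zh^w)(w')$ with the classifying space of the $\infty$-category of solutions of \eqref{eq:system}.
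\end{remark}

\begin{definition}
An \emph{$\bA$-graph} $\Gamma$ is a directed graph with set of vertices $J$, together with an object $b_j\in\bA$ for each $j\in J$ and, for each edge $\gamma\colon j\to k$, an object $M_\gamma\in\cV$ and a cospan
\[
b_j\xrightarrow{u_\gamma}a_\gamma\xleftarrow{v_\gamma}b_k .
\]
Put $F_J=\coprod_j\bA(b_j,-)$. The \emph{free diagram} $F_\Gamma$ is obtained from $F_J$ by attaching, for each edge $\gamma$, a copy of $\bA(a_\gamma,-)\boxtimes\Delta^1_{M_\gamma}$ along the two objects $u_\gamma,v_\gamma\in F_J(a_\gamma)$. A directed path $p$ in $\Gamma$ determines a zigzag $z(p)$. We write $M_p$ for the tensor product of the $M_\gamma$ along $p$.
\end{definition}

\begin{lemma}\label{lem:free}
The functor $i\colon\coprod_jW(b_j)\to W\otimes F_\Gamma$ is essentially surjective. For $w\in W(b_j)$ and $w'\in W(b_k)$ there is an equivalence
\[
(W\otimes F_\Gamma)(iw,iw')\simeq\coprod_{p}M_p\otimes\Sol_{z(p)}(W;w,w'),
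\]
where $p$ runs over the paths from $j$ to $k$. Under these equivalences, $\varphi\otimes F_\Gamma$ acts by the comparison maps.
\end{lemma}
\begin{proof}
Put $E=\coprod_jW(b_j)$. By (E4), $W\otimes F_\Gamma$ is obtained from $E$ by attaching $W(a_\gamma)\boxtimes\Delta^1_{M_\gamma}$ along $W(u_\gamma)$ and $W(v_\gamma)$. In particular $i$ is essentially surjective. By (E2) and (E3), $\coP(W\otimes F_\Gamma)$ is the $\infty$-category of families $X=(X_j)\in\coP(E)$ equipped with a map $M_\gamma\otimes W(u_\gamma)^*X_j\to W(v_\gamma)^*X_k$ for each edge $\gamma\colon j\to k$. By adjunction this is the $\infty$-category of pairs $(X,TX\to X)$, where
\[
(TX)_k=\coprod_{\gamma\colon j\to k}M_\gamma\otimes W(v_\gamma)_!\,W(u_\gamma)^*X_j ,
\]
and $i^*$ is the forgetful functor.

Since $T$ preserves coproducts, the free pair on $X$ is $\coprod_{n\geq0}T^nX$. Indeed, a map from it to a pair $(Y,\tau)$ is a sequence of maps $g_n\colon T^nX\to Y$ with homotopies $g_{n+1}\simeq\tau\circ Tg_n$, and the space of such sequences is equivalent to the space of maps $g_0$. It follows that
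\[
i^*h^{iw}\simeq i^*i_!h^w\simeq\coprod_{n\geq0}T^nh^w .
\]
Expanding $T^n$ and evaluating at $w'$ gives the formula.

Let $i'$ and $T'$ be defined in the same way for $W'$. Restriction along $\varphi\otimes F_\Gamma$ sends $(X',T'X'\to X')$ to $\varphi^*X'$ with the structure map $T\varphi^*X'\to\varphi^*T'X'\to\varphi^*X'$, where the first arrow is assembled from the $\beta_{v_\gamma}$. The action of $\varphi\otimes F_\Gamma$ on mapping objects is the map of pairs $h^{iw}\to(\varphi\otimes F_\Gamma)^*h^{i'\varphi w}$ extending $h^w\to\varphi^*h^{\varphi w}$. The recursion $g_{n+1}\simeq\tau\circ Tg_n$ shows that on the summand of $p$ it is $M_p\otimes\sigma_{z(p),w}$.
\end{proof}

\subsection{The zigzag criterion}

\begin{theorem}\label{thm:zigzag}
Let $\mathcal{K}$ be a class of morphisms of $\cV$ that is closed under colimits in $\Fun(\Delta^1,\cV)$ and under tensoring with objects of $\cV$. The following are equivalent.
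\begin{enumerate}[(a)]
\item For every diagram $F$, the maps induced by $\varphi\otimes F$ on mapping objects belong to $\mathcal{K}$.
\item All the comparison maps $\Sol_z(W;w,w')\to\Sol_z(W';\varphi w,\varphi w')$ belong to $\mathcal{K}$.
\end{enumerate}
In particular, $\varphi$ is pure if and only if every $\sigma_{z,w}$ is an equivalence.
\end{theorem}
\begin{proof}
A zigzag $z$ of length $n$ defines a linear $\bA$-graph $0\to1\to\dots\to n$ in which every $M_\gamma$ is the unit. It has exactly one path from $0$ to $n$. So (a) implies (b) by Lemma~\ref{lem:free}. Conversely, assume (b). The same lemma gives (a) for all free diagrams.

Let $F$ be arbitrary. Choose a family $(b_j)_{j\in J}$ and a pointwise essentially surjective map $F_J\to F$. Let $\mathcal{Q}$ be the $\infty$-category of diagrams $F'$ under $F_J$ whose structure map is pointwise essentially surjective. Let $I$ be a set of representatives for the tuples $\gamma=(j,k,\,b_j\xrightarrow{u}a\xleftarrow{v}b_k)$. Consider the functor
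\[
U\colon\mathcal{Q}\longrightarrow\cV^I,\qquad U(F')_\gamma=F'(a)(u,v),
\]
where $u$ and $v$ are regarded as objects of $F_J(a)$. It has the following properties.
\begin{itemize}
\item It has a left adjoint, which sends $(M_\gamma)$ to the free diagram on the $\bA$-graph with vertices $J$ and edges $I$. This follows from the Yoneda lemma and the definition of $\Delta^1_M$.
\item It is conservative. A morphism of $\mathcal{Q}$ is pointwise essentially surjective, and it is pointwise fully faithful if $U$ inverts it.
\item Geometric realizations exist in $\mathcal{Q}$, are computed pointwise, and are preserved by $U$. This is Lemma~\ref{lem:real}.
\end{itemize}
So $U$ is monadic, and $F$ is the geometric realization of a simplicial object $F_\bullet$ of $\mathcal{Q}$ whose terms are free diagrams \cite[Theorem 4.7.3.5 and Proposition 4.7.3.14]{HA}.

By (E4), $W\otimes F$ is the colimit of $W\otimes F_\bullet$. This is a simplicial object under $E=W\otimes F_J$, and its structure maps are essentially surjective by Lemma~\ref{lem:free}. The same holds for $W'$. By Lemma~\ref{lem:real}, every object of $W\otimes F$ comes from $E$, and the map induced by $\varphi\otimes F$ on a mapping object is the geometric realization of the maps induced by the $\varphi\otimes F_n$. It therefore belongs to $\mathcal{K}$.
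\end{proof}

This proves Theorem~\ref{intro:zigzag}. For $\cV=\cS$, other admissible choices of $\mathcal{K}$ are the $k$-connected maps and the equivalences for a given homology theory.

\begin{corollary}\label{cor:enriched}
Let $\bA$ be an $\infty$-bicategory and $\varphi$ a pure map of $\Cat_\infty$-valued weights. Then $\varphi\otimes F$ is fully faithful for every $\cV$ and every functor of $\infty$-bicategories $F\colon\bA\to\Cat_\cV$.
\end{corollary}
\begin{proof}
Let $\cV[-]$ denote change of enrichment along the unit $\cS\to\cV$. Then $F$ corresponds to a diagram on $\cV[\bA]$, and $W\otimes F\simeq\cV[W]\otimes F$. We have $\coP(\cV[K])\simeq\Fun(K,\cV)$, and the functor $\cS\to\cV$ commutes with restriction and left Kan extension. Hence it carries the comparison maps of $\varphi$ to those of $\cV[\varphi]$. Now apply Theorem~\ref{thm:zigzag} over $\cS$ and over $\cV$.
\end{proof}

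\begin{example}\label{ex:length}
Zigzags of bounded length do not suffice, even for finite posets. Let $n\geq1$ and let $\bA$ be the poset $b_0\to a_1\leftarrow b_1\to\dots\leftarrow b_n$. Put $W'(a_i)=\{i\}$ and $W'(b_i)=\{i<i+1\}$, with the inclusions as transition functors. Let $W\subseteq W'$ consist of the two objects $0$ and $n+1$. A solution of \eqref{eq:system} in $W'$ is a nondecreasing sequence with steps of size at most one. Solutions from $0$ to $0$, or from $n+1$ to $n+1$, are constant and lie in $W$. A solution from $0$ to $n+1$ needs at least $n$ unknowns. So the criterion holds for all zigzags of length less than $n$. It fails for the zigzag $\bA$ itself.
\end{example}

\section{Beck--Chevalley embeddings}

From now on $\cV=\cS$, so that $\bA$ is an $\infty$-bicategory.

\begin{definition}
An embedding $\varphi\colon W\to W'$ is \emph{left Beck--Chevalley} if, for every $v\colon b\to a$ and every $x\in W'(a)$, the functor $W(a)_{x/}\to W(b)_{xv/}$ is coinitial. It is \emph{right Beck--Chevalley} if all the functors $W(a)_{/x}\to W(b)_{/xv}$ are cofinal.
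\end{definition}

These conditions say that the naturality squares are exact in the sense of Guitart \cite{Gui}, in one of the two possible orientations.

\begin{remark}\label{rem:BC}
The fibres of $\beta_v(h^x)$ are the classifying spaces of the slices of $W(a)_{x/}\to W(b)_{xv/}$. Both sides of $\beta_v$ preserve colimits. So an embedding is left Beck--Chevalley if and only if every $\beta_v$ is an equivalence. This is the case if $\varphi$ has a left adjoint in the $\infty$-bicategory of weights, because the units are then initial objects of the $W(a)_{x/}$ which the transition functors preserve. Dually, an embedding with a right adjoint is right Beck--Chevalley.
\end{remark}

\begin{proposition}\label{prop:BCpure}
Left and right Beck--Chevalley embeddings are pure.
\end{proposition}
\begin{proof}
In the left case every $\sigma_{z,w}$ is a composite of equivalences, so Theorem~\ref{thm:zigzag} applies. Taking pointwise opposites, and reversing the 2-morphisms of $\bA$, preserves purity and exchanges the two conditions.
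\end{proof}

\begin{definition}
Let $W$ be a weight, and let $\lambda$ be an uncountable regular cardinal such that all $W(a)$ are $\lambda$-small. Let $\cS_\lambda$ be the $\infty$-category of $\lambda$-small spaces. We define a small diagram $W^\vee$ and a large weight $W^{\vee\vee}$ by
\[
W^\vee(a)=\Fun(W(a),\cS_\lambda),\qquad W^{\vee\vee}(a)=\Fun(W^\vee(a),\cS).
\]
Evaluation gives a map $e\colon W\to W^{\vee\vee}$, natural in $W$.
\end{definition}

\begin{lemma}\label{lem:dual}
The map $e$ is a left Beck--Chevalley embedding followed by a right Beck--Chevalley embedding.
\end{lemma}
\begin{proof}
Let $W_1(a)\subseteq W^{\vee\vee}(a)$ be spanned by the functors $\Map(X,-)$ with $X\in W^\vee(a)$. Then $W^{\vee\vee}(a)$ is the $\infty$-category of presheaves on $W_1(a)$. By the choice of $\lambda$, the functors $W(v)_!$ preserve copresheaves with $\lambda$-small values. The transition functor of $W^{\vee\vee}$ along $v$ sends $\Map(X,-)$ to $\Map(W(v)_!X,-)$, so $W_1$ is a subweight. Since $e(w)=\Map(h^w,-)$, the map $e$ factors through an embedding $e_1\colon W\to W_1$.

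For $x=\Map(X,-)$, the Yoneda lemma gives $e_1^*h^x\simeq X$ and $e_1^*h^{xv}\simeq W(v)_!X$. The action of $v$ on mapping spaces is the unit $X\to W(v)^*W(v)_!X$. Its adjoint $\beta_v(h^x)$ is the identity, so $e_1$ is left Beck--Chevalley.

By the dual of Remark~\ref{rem:BC}, the inclusion $W_1\subseteq W^{\vee\vee}$ is right Beck--Chevalley if, for every presheaf $Z$ on $W_1(a)$, the canonical map from the left Kan extension of $Z$ along $W_1(v)$ to $Zv$ is an equivalence. This holds for representable $Z$, and both sides preserve colimits in $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:BC}]
Suppose that $\mu$ and $\pi$ exist. Then $\mu\varphi$ and $\pi\mu$ are pure by Proposition~\ref{prop:BCpure}. For two objects of $W\otimes F$, the maps $\varphi$, $\mu$ and $\pi$ induce three composable maps of mapping spaces whose two consecutive composites are equivalences. By 2-out-of-6 the first map is an equivalence. So $\varphi$ is pure.

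Conversely, let $\varphi$ be pure. For a small diagram $F$, the functor
\begin{equation}\label{eq:restrict}
\Nat(W',\Fun(F,\cS))\longrightarrow\Nat(W,\Fun(F,\cS))
\end{equation}
is restriction of copresheaves along the fully faithful functor $\varphi\otimes F$. It therefore has a fully faithful right adjoint $R$.

Choose one cardinal $\lambda$ for both $W$ and $W'$. Let $e'\colon W'\to W'^{\vee\vee}$ be the evaluation map and put $\psi=\varphi^{\vee\vee}$, so that $\psi e\simeq e'\varphi$. Taking $F=W^\vee$ gives a map $r=R(e)\colon W'\to W^{\vee\vee}$ with $r\varphi\simeq e$. Both $\psi r$ and $e'$ restrict to $e'\varphi$. Taking $F=W'^\vee$ and $t=R(e'\varphi)$, the units give 2-morphisms
\[
\psi r\Longrightarrow t\Longleftarrow e'
\]
which become invertible after composition with $\varphi$.

Put $Q=W'^{\vee\vee}$ and form the comma weights
\[
P_1=\{(x,\ \psi x\to y)\},\qquad P=\{(x,\ \psi x\to y\leftarrow y')\},\qquad x\in W^{\vee\vee},\quad y,y'\in Q .
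\]
Inserting identity arrows defines embeddings $i_1\colon W^{\vee\vee}\to P_1$ and $i_2\colon P_1\to P$. The first is left adjoint to the projection and the second is right adjoint to the projection. By Remark~\ref{rem:BC}, both are Beck--Chevalley embeddings.

The map $r$ and the two 2-morphisms above define $\mu\colon W'\to P$. Let $\pi\colon P\to Q$ be the projection to $y'$, so that $\pi\mu=e'$. The map $\mu\varphi$ lands in the full subweight where both arrows are invertible, which is the image of $i_2i_1$. Its first component is $r\varphi\simeq e$. Hence $\mu\varphi\simeq i_2i_1e$, and we conclude by Lemma~\ref{lem:dual}.
\end{proof}

\section{A criterion for full faithfulness}

We now fix a functor $f\colon\bC^\dagger\to\bD^\dagger$ of marked $\infty$-bicategories, and we prove Theorems~\ref{intro:main} and~\ref{intro:targets}. Conditions (A), (B) and (C) are those of the introduction.

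\begin{notation}
For a small $\infty$-category $K$, let $K^\wedge=\coP(K)^\op$ be its free completion under limits. Let $K^\idem\subseteq K^\wedge$ be its idempotent completion, and write $j$ for the embedding of $K$ into either. We apply both constructions pointwise to weights. The transition functors of $W^\wedge$ are the opposites of the $W(v)_!$. If $G$ takes values in complete $\infty$-categories and limit-preserving functors, then $\Nat(W,G)$ is equivalent to the $\infty$-category of limit-preserving maps $W^\wedge\to G$. If $G$ takes idempotent complete values, then $\Nat(W,G)\simeq\Nat(W^\idem,G)$.
\end{notation}

\begin{remark}\label{rem:conditions}
The initial object of $K^\wedge$ is the terminal copresheaf $*$, and $K^\idem$ has an initial object exactly when it contains $*$. So (A) says that every $j(1_c)$ is initial. Condition (B) says that $\fC_f^\wedge(m)$ preserves initial objects. Condition (C) says that the initial objects of $\fC_f^\wedge$ lie in $\fC_f^\idem$. Note also that (A) holds whenever $\Af$ is an embedding, by Lemma~\ref{lem:one}.
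\end{remark}

\begin{proposition}\label{prop:reflect}
Suppose that \textup{(A)} holds and that \textup{(B)} holds for all marked edges. Then $\Af^\wedge$ has a limit-preserving left adjoint with invertible counit. If \textup{(C)} also holds, then $\Af^\idem$ has a left adjoint with invertible counit.
\end{proposition}
\begin{proof}
By (B) and Lemma~\ref{lem:one}, the weights $\fC_f^\wedge$ and $\fD^\wedge$ satisfy the hypothesis of Lemma~\ref{lem:initial}. Let $\rho\colon\fD^\wedge\to\fC_f^\wedge$ be the limit-preserving extension of the initial map $\fD\to\fC_f^\wedge$. Each of the five maps
\[
\id_{\fC_f^\wedge},\qquad\id_{\fD^\wedge},\qquad\Af^\wedge,\qquad\rho,\qquad\rho\Af^\wedge
\]
sends the objects $j(1_c)$, respectively $j(1_d)$, to initial objects. For the first map this is (A). By Lemma~\ref{lem:initial}, each is initial among the limit-preserving maps with the same source and target. We obtain an equivalence $\rho\Af^\wedge\simeq\id$ and a 2-morphism $\id\Rightarrow\Af^\wedge\rho$. The triangle identities hold because they concern endomorphisms of the initial objects $\Af^\wedge$ and $\rho$. Under (C), the same argument applies to $\fC_f^\idem$ and $\fD^\idem$.
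\end{proof}

\begin{lemma}\label{lem:extend}
Suppose that there are a map $r\colon\fD\to\fC_f^\wedge$ and a 2-morphism $\theta\colon r\Af\Rightarrow j$. Then \textup{(B)} holds for all marked edges, and $*$ is a retract of $r(1_d)$ for every $d$.
\end{lemma}
\begin{proof}
Since $1_d$ is initial, the composites $r(1_d)\to r\Af(w)\to j(w)$ form a cone over $j\colon\fC_f(d)\to\fC_f(d)^\wedge$. The limit of $j$ is $*$. So this cone is a map of copresheaves $s_d\colon*\to r(1_d)$, and the unique map to $*$ is a retraction of it.

Let $m\colon d\to d'$ be marked and put $g=\fC_f(m)$. The transition functor along $m$ carries the cone for $d'$ to a cone from $r(1_{d'}m)\simeq r(1_d)$ to $jg$. This is the restriction along $g$ of the cone for $d$, because $r$ and $\theta$ are natural and cones with initial vertex are essentially unique. Hence $g_!(s_{d'})\colon g_!(*)\to r(1_d)$ factors as
\[
g_!(*)\longrightarrow*\xrightarrow{\ s_d\ }r(1_d).
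\]
It has a retraction since $s_{d'}$ does. Thus $g_!(*)$ is a retract of $*$, so it is terminal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:targets}(i)]
Restriction of marked limits is the functor $\Nat(\fD,G)\to\Nat(\fC_f,G)$. If the conditions hold, then composition with the left adjoint of Proposition~\ref{prop:reflect} is a fully faithful right adjoint to it.

Conversely, suppose that such right adjoints exist. For $G=\Fun(F,\cS)$ the functor in question is restriction of copresheaves along $\kappa_F$, as in \eqref{eq:restrict}. It has a fully faithful right adjoint if and only if $\kappa_F$ is fully faithful \cite[\S1]{HRS}. So $\Af$ is pure, and (A) holds. For $G=\fC_f^\wedge$ we obtain a map $r$ with $r\Af\simeq j$, and Lemma~\ref{lem:extend} gives (B).
\end{proof}

We record the following consequence of this proof.

\begin{corollary}\label{cor:everywhere}
If \textup{(A)} holds and \textup{(B)} holds for all marked edges, then $\Af$ is pure.\qed
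\end{corollary}

\begin{lemma}\label{lem:cosieve}
Let $i\colon\bD_1^\dagger\to\bD^\dagger$ be the inclusion of the full sub-$\infty$-bicategory of reachable objects, with the induced marking. Then $\mathcal{A}_i\colon\fC_i\to\fD$ is a right Beck--Chevalley embedding.
\end{lemma}
\begin{proof}
The target of a morphism with reachable source is reachable, and so is the source of a marked edge with reachable target. Hence $\bD_1$ is the fibre over $1$ of a functor $\bD\to\Delta^1$ that sends marked edges to identities. We obtain functors $\chi\colon\fD(d)\to\Delta^1$ that commute with the transition functors.

We claim that $\fC_i(d)$ is the fibre of $\chi$ over $1$. Inverting 2-morphisms is done on each mapping category, so it commutes with passing to this fibre. Inverting the marked edges is a pushout over $\Delta^1$. Pullback along the left fibration $\{1\}\to\Delta^1$ preserves colimits \cite{AF}, which proves the claim.

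So $\mathcal{A}_i$ is an embedding. Let $x\in\fD(a)$ and $v\colon b\to a$. If $\chi(x)=0$, then $\fC_i(a)_{/x}$ and $\fC_i(b)_{/xv}$ are both empty. If $\chi(x)=1$, they have the terminal objects $\id_x$ and $\id_{xv}$. In both cases the functor between them is cofinal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:main}]
By Proposition~\ref{prop:recall}(i) we have to decide when $\Af$ is pure. Suppose that the conditions hold. Write $f=if_1$ with $f_1\colon\bC^\dagger\to\bD_1^\dagger$. The weight $\fC_{f_1}$ is the restriction of $\fC_f$ to $\bD_1$, so $f_1$ satisfies the hypotheses of Corollary~\ref{cor:everywhere}. Therefore the first functor in
\[
\colimdag_{\bC}Ff\longrightarrow\colimdag_{\bD_1}Fi\longrightarrow\colimdag_{\bD}F
\]
is fully faithful. The second is fully faithful by Lemma~\ref{lem:cosieve} and Proposition~\ref{prop:BCpure}.

Conversely, suppose that $\Af$ is pure. Then (A) holds by Remark~\ref{rem:conditions}. We apply Theorem~\ref{thm:zigzag} with $W=\fC_f$ and $W'=\fD$. Let $z$ be a zigzag which starts at $f(c)$ and whose backward arrows are marked. By Lemma~\ref{lem:one}, the copresheaf $h^{1_{f(c)}}$ is terminal, and $\fD(v)_!$ preserves terminal copresheaves when $v$ is marked. Restriction functors always preserve them. So $T'_zh^{1_{f(c)}}\simeq*$, and since $\sigma_{z,1_c}$ is an equivalence we get
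\begin{equation}\label{eq:terminal}
T_zh^{1_c}\simeq* .
\end{equation}
Now let $m\colon d\to d'$ be a marked edge with $d'$ reachable, and choose such a zigzag $z$ ending at $d'$. Let $z'$ be $z$ followed by $d'\xrightarrow{\id}d'\xleftarrow{m}d$. Applying \eqref{eq:terminal} to both $z$ and $z'$ gives
\[
\fC_f(m)_!(*)\simeq\fC_f(m)_!\,T_zh^{1_c}=T_{z'}h^{1_c}\simeq* .
\]
This is condition (B) for $m$.
\end{proof}

An $\infty$-bicategory $\bB$ is \emph{locally idempotent complete} if all its mapping categories are idempotent complete. A morphism $\kappa$ of $\bB$ is \emph{fully faithful} if $\bB(b,\kappa)$ is fully faithful for every $b\in\bB$. In Theorem~\ref{intro:targets}(ii) we quantify over the diagrams $F\colon\bD\to\bB$ for which both marked colimits exist.

\begin{proof}[Proof of Theorem~\ref{intro:targets}(ii)]
Suppose that the conditions hold. The weights $\bB(F-,b)$ take idempotent complete values, so $\kappa_F\simeq\Af^\idem\otimes F$. The adjunction of Proposition~\ref{prop:reflect} gives $\kappa_F$ a left adjoint with invertible counit. In particular $\kappa_F$ is fully faithful.

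Conversely, suppose that $\kappa_F$ is always fully faithful. First let $\bB$ be the $\infty$-bicategory of small idempotent complete $\infty$-categories, and let $F=\bD(d,-)^\idem$. Then $\kappa_F$ is the component of $\Af^\idem$ at $d$. So $\Af$ is an embedding, and (A) holds.

Next regard $G=\fC_f^\idem$ as a diagram $\bD\to\bB^\op$. Its comparison map is the restriction functor
\[
q\colon\Nat(\fD,G)\longrightarrow Y=\Nat(\fC_f,G).
\]
Full faithfulness in $\bB^\op$ means that $\Fun(q,X)$ is fully faithful for every $X\in\bB$. In particular $\Fun(q,X)$ is conservative. Take for $X$ the category of sets of cardinality less than a sufficiently large cardinal. Consider the subfunctor of $\pi_0Y(j,-)$ formed by the morphisms that factor through an object in the image of $q$. Its inclusion becomes invertible after composition with $q$, so it is invertible. Hence $j$ is a retract of $r\Af$ for some $r\colon\fD\to\fC_f^\idem$. Lemma~\ref{lem:extend} now gives (B) for all marked edges. It also shows that $*$ is a retract of an object of $\fC_f(d)^\idem$, which is (C).
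\end{proof}

\begin{example}\label{ex:strict}
The conditions of Theorem~\ref{intro:main}, those of the two parts of Theorem~\ref{intro:targets}, and marked cofinality are successively strictly stronger.

Let $\cD$ be the poset $d'\xleftarrow{m}d\to c$ with only $m$ marked, and let $\cC=\{c\}$. Condition (B) fails for $m$, since $\fC_f(d')$ is empty and $\fC_f(d)$ is a point. But $d'$ is not reachable, so all $\kappa_F$ in $\Cat_\infty$ are fully faithful. Now add an object $c_0$ to $\cC$ and $\cD$, with one unmarked arrow $c_0\to d'$. Condition (A) still holds, and the slices under $d$ and $d'$ are unchanged. Nevertheless full faithfulness is lost, because $d'$ has become reachable.

For the remaining cases, give $\Delta^1$ the minimal marking. The inclusion $\{0\}\subset\Delta^1$ satisfies (A) and (B) but not (C). The inclusion $\{1\}\subset\Delta^1$ satisfies all three conditions and is not marked cofinal.
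\end{example}

\begin{example}
Let $f\colon\cC^\dagger\to\cD^\dagger$ be a functor of marked $\infty$-categories. We spell out Theorem~\ref{intro:main} in three cases.
\begin{enumerate}[(i)]
\item If all edges of $\cC$ and $\cD$ are marked, then $\fC_f(d)=|\cC_{d/}|$, and a coinitial map of spaces is an equivalence. So $f$ induces a fully faithful functor on all ordinary colimits of $\infty$-categories if and only if it is cofinal onto a union of components of $\cD$.
\item If only equivalences are marked in $\cC$, then $\fC_f(d)=\cC_{d/}$, and a coinitial map of left fibrations over $\cC$ is an equivalence. So $\Af$ is pure if and only if $f$ is fully faithful and every $\cD(-,f(c))$ inverts the marked edges between reachable objects.
\item Let $\cC\subseteq\cD$ be a full subcategory with the induced marking. Suppose that for every marked $m\colon d\to d'$ and every $d\to c$ with $c\in\cC$, the pushout $c'=c\amalg_dd'$ exists and lies in $\cC$, and that $c\to c'$ is marked. Then $\Af$ is pure. Indeed, (A) holds because $\cC$ is full. Pushout along $m$ preserves marked edges and has marked unit, so it induces a left adjoint $\ell$ of $\fC_f(m)$ with $\fC_f(m)\ell\simeq\id$. Left adjoints are coinitial, so (B) follows by cancellation.
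\end{enumerate}
\end{example}

We finish by deducing the cofinality criterion of \cite{Abe,AS} and the announced form of Quillen's Theorem A.

\begin{corollary}\label{cor:cofinal}
The functor $f$ is marked cofinal if and only if it satisfies the conditions of Theorem~\ref{intro:main} and, for every $d\in\bD$, some morphism $d\to f(c)$ is initial in $\fD(d)$.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:recall}(i), and by testing on corepresentable diagrams, $f$ is marked cofinal if and only if $\Af$ is an equivalence. This holds exactly when $\Af$ is pure and pointwise essentially surjective. By Lemma~\ref{lem:one}, the latter holds exactly when every $1_d$ lies in the essential image.
\end{proof}

\begin{corollary}[Theorem A$^\dagger$ for full faithfulness]\label{cor:A}
Suppose that \textup{(A)} holds and that \textup{(B)} holds for all marked edges between reachable objects. Then $\kappa_F$ is fully faithful for every $\cV$ and every diagram of $\cV$-categories. In particular, the functor
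\[
\Loc(\bC^\dagger)\longrightarrow\Loc(\bD^\dagger)
\]
is fully faithful.
\end{corollary}
\begin{proof}
The first claim follows from Theorem~\ref{intro:main} and Corollary~\ref{cor:enriched}. The marked colimit of the constant diagram with value the point is the localization of the indexing category \cite{Abe,AHM}, which gives the second.
\end{proof}

\end{document}
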